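# Power-law localization in the nonlinear Schrödinger equation with nonlinear randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a stationary wave can decay in a one-dimensional medium whose only disorder is a white-noise coefficient of the nonlinearity $|\psi|^{p-1}\psi$. In the Kerr case $p=3$, the fastest decay is $|x|^{-1/4}$ at positive energy and $|x|^{-3/4}$ at zero energy, up to logarithms, and infinitely many states attain it. This replaces the Anderson localization proposed in Phys. Rev. E **100**, 052123 (2019). Normalizable states of positive energy exist if and only if $p<2$.

## I. Introduction

This work concerns the decay of stationary states of the one-dimensional nonlinear Schrödinger equation (NLSE) when the disorder resides in the nonlinear term. In the more familiar model the disorder is linear:

$$\psi''+\omega\psi=\eta(x)\psi+\beta|\psi|^2\psi. \tag{1}$$

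For $\beta=0$ its states are Anderson localized [1]. For $\beta\neq0$, Devillard and Souillard found polynomial decay of the transmission [2], while Ref. [3] argued that stationary states keep the linear localization length.

Purely nonlinear disorder behaves differently, because it fades together with the wave. It was studied on a lattice by Molina and Tsironis [4], and in the presence of a pump beam by Folli, Gallo and Conti [5]. Sharabi *et al.* found power-law decay in multilayers with random Kerr coefficients [6]. We consider the corresponding random nonlinear Schrödinger equation (RNLSE) with an arbitrary power,

$$\psi''+\omega\psi+\beta\eta(x)|\psi|^{p-1}\psi=0,\qquad p>1,\quad \beta\ne0, \tag{2}$$

where $\eta$ is Gaussian white noise.

Iomin [7] studied Eq. (2) for $p=3$ and $\omega>0$. For bounded nonnegative $\eta$, he showed that the transmission through a length $L$ decays no faster than $1/L$. For white noise, he resummed a hierarchy of moments, obtained exponential growth of $\langle\psi^2\rangle$, and inferred Anderson localization by Borland's matching argument [8]. We show that this inference fails and find the decay law that holds instead.

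Put

$$\gamma=\frac{1}{2(p-1)}\quad(\omega>0),\qquad \gamma=\frac{3}{2(p-1)}\quad(\omega=0). \tag{3}$$

**Theorem 1.** *With probability one, the following holds for all real $\omega$ at once and for every nonzero complex solution of Eq. (2) on a half-line $[x_*,\infty)$. If $\omega\ge0$, there is $c>0$ such that, for all large $X=2^n$,*

$$|\psi(x)|\ge c\,X^{-\gamma}(\ln X)^{-1/(2p-2)} \tag{4}$$

*on at least half of the interval $[X/2,X]$. If $\omega<0$, then $\liminf_{x\to\infty}e^{\sqrt{-\omega}\,x}(|\psi|+|\psi'|)>0$.*

**Theorem 2.** *Fix $\omega\in\mathbb R$ and $\nu>1/2$. With probability one, Eq. (2) has infinitely many real solutions on the whole line with $|\psi|+|\psi'|=O(\rho(|x|))$ as $|x|\to\infty$, where*

$$\rho(x)=x^{-\gamma}(\ln x)^{\nu}\quad(\omega\ge0),\qquad \rho(x)=e^{-\sqrt{-\omega}\,x}\quad(\omega<0). \tag{5}$$

The exponents in the two theorems agree. They also decide normalizability, including the borderline cases. If $\gamma>1/2$, the states of Theorem 2 are square integrable. If $\gamma\le1/2$, then $p\ge2$, and Eq. (4) bounds $\int|\psi|^2$ below by a multiple of a tail of the divergent series $\sum_n2^{n(1-2\gamma)}n^{-1/(p-1)}$. This gives the following classification, with powers understood up to logarithms.

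| Energy | Fastest decay | Kerr case | Normalizable states |
|---|---|---|---|
| $\omega>0$ | $x^{-1/(2p-2)}$ | $x^{-1/4}$ | if and only if $p<2$ |
| $\omega=0$ | $x^{-3/(2p-2)}$ | $x^{-3/4}$ | if and only if $p<4$ |
| $\omega<0$ | $e^{-\sqrt{-\omega}\,x}$ | $e^{-\sqrt{-\omega}\,x}$ | for all $p$ |

The main difficulty is existence for $\omega\ge0$, where we know of no earlier construction. The closest rigorous work is by Gomez *et al.* [9]. Their results imply that at $\omega=0$ the solution with given nonzero real initial data almost surely blows up. Decaying solutions must then come from exceptional data that depend on the realization.

Section II gives a heuristic explanation of the exponents and defines solutions. Theorem 1 is proved in Sec. III. Decaying solutions on a half-line are constructed in Sec. IV and matched in Sec. V, where we also revisit the moment argument. Section VI concludes.

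## II. Heuristic arguments and the meaning of a solution

### A. Random walk estimate

This subsection is not used in the proofs. For $\omega=k^2>0$, a wave of small amplitude $r$ changes over a distance $x$ by a relative amount of order $r^{p-1}\sqrt x/k$. At $\omega=0$ the length $1/k$ is replaced by $x$. In both cases the change is of order one at the distance $\ell\sim r^{-1/\gamma}$. A wave that loses a fixed fraction of its amplitude over each such distance decays as $x^{-\gamma}$.

For $\omega>0$ the induced potential $\eta|\psi|^{p-1}$ then has the envelope $x^{-1/2}$. This is the critical envelope at which linear random operators have power-law eigenfunctions [10]. The linear theory cannot be applied, however, since the envelope here depends on the noise.

### B. Solutions for a fixed realization

After multiplying $\psi$ by a constant, we may take $\beta\eta=-W'$, where $W$ is a standard two-sided Brownian motion. Write $f(\psi)=|\psi|^{p-1}\psi$. A solution is a $C^1$ function satisfying

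$$d\psi'=-\omega\psi\,dx+f(\psi)\,dW. \tag{6}$$

Since $f(\psi)$ is $C^1$, the last term is a Riemann–Stieltjes differential, defined for every continuous path $W$. It agrees with the Itô differential when the initial data do not anticipate the noise. Equation (6) involves only the increments of $W$, and its law is invariant under translation and reflection of $x$.

With $P=\psi'-Wf(\psi)$, integration by parts turns Eq. (6) into

$$\psi'=P+Wf(\psi),\qquad P'=-\omega\psi-W\,Df(\psi)\,[P+Wf(\psi)], \tag{7}$$

where $Df$ is the real derivative of $f$. This system also makes sense for discontinuous $W$.

**Lemma 1.** *Let $W$ be measurable and locally bounded. The initial value problem for Eq. (7) has a unique maximal solution, which can end only by becoming unbounded. If it exists on a compact interval, so do the solutions for nearby data, $\omega$ and $W$, and $(\psi,P)$ depends on these continuously in the uniform norm. Paths $W$ are compared in $L^1$, under a common uniform bound.*

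*Proof.* Existence and continuation follow from Carathéodory's theorem. For uniqueness near a point $x_0$ there are three cases.

- If $\psi(x_0)\ne0$, the system is locally Lipschitz.
- If $\psi(x_0)=P(x_0)=0$, the right side is $O(|\psi|+|P|)$, and Gronwall's inequality gives the zero solution.
- If $\psi(x_0)=0\ne P(x_0)$, every solution has $\psi=P(x_0)(x-x_0)+o(|x-x_0|)$. On the segment between two such solutions, $|D^2f|\le C|x-x_0|^{p-2}$. This is integrable, so Gronwall's inequality applies again.

Finally, perturbed solutions, stopped at distance one from the given solution, are uniformly Lipschitz. Their limit points solve the unperturbed problem, so uniqueness gives convergence. ∎

## III. RNLSE at small amplitude: lower bound on the decay

### A. Transparency for all small waves

Let $\omega=k^2\ge0$ and work on $[0,X]$. For $k>0$ put $u=(\cos kx,\sin kx)$ and $\kappa=k$. For $k=0$ put $u=(1,x/X)$ and $\kappa=1/X$. Define $a(x)\in\mathbb C^2$ by $\psi=a\cdot u$ and $\psi'=a\cdot u'$. Then

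$$da=\kappa^{-1}(-u_2,u_1)\,f(a\cdot u)\,dW, \tag{8}$$

$$|\psi|\le2|a|,\qquad|\psi'|\le\kappa|a|,\qquad|a|\le2(|\psi|+|\psi'|/\kappa). \tag{9}$$

Call the interval *$\varepsilon$-transparent* if every solution with $|a(0)|\le2\varepsilon$ exists on $[0,X]$ and satisfies $|a(x)-a(0)|\le\varepsilon$ there.

**Lemma 2.** *Let $\theta=\kappa^{-2}\varepsilon^{2p-2}X$. Transparency fails with probability at most $Ce^{-c/\theta}$, where $c,C>0$ depend only on $p$. If $kX\ge1$, the same bound holds for the probability that it fails at some wave number in $[k,k+1/X]$.*

*Proof.* Cut off $f$ smoothly between $|\psi|=6\varepsilon$ and $|\psi|=7\varepsilon$, so that $|f|\le C\varepsilon^p$ and $|Df|\le C\varepsilon^{p-1}$. All solutions are then global, and Lemma 1 still holds.

Label the solutions by $\xi\in[-1,1]^4\times[0,1]$, with $a(0)=2\varepsilon(\xi_1+i\xi_2,\xi_3+i\xi_4)$ and wave number $k+\xi_5/X$. Omit $\xi_5$ when the wave number is fixed. By Eq. (8), $\Delta_\xi=(a-a(0))/\varepsilon$ is a stochastic integral whose integrand $g_\xi$ satisfies

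$$|g_\xi|\le C\sqrt{\theta/X},\qquad |g_\xi-g_{\xi'}|\le C\sqrt{\theta/X}\,\big[|\Delta_\xi-\Delta_{\xi'}|+(1+|\Delta_\xi|)|\xi-\xi'|\big].$$

Write $\|\Delta\|_q=\langle\sup_x|\Delta|^q\rangle^{1/q}$. For $q\ge2$, the Burkholder–Davis–Gundy inequality bounds this norm of a continuous martingale starting at zero by $C\sqrt q$ times the $L^q$ norm of the square root of its quadratic variation [11]. When $q\theta$ is below a small constant, the term $\Delta_\xi-\Delta_{\xi'}$ can be absorbed on the left, and

$$\|\Delta_\xi\|_q\le C\sqrt{q\theta},\qquad\|\Delta_\xi-\Delta_{\xi'}\|_q\le C\sqrt{q\theta}\,|\xi-\xi'|.$$

The field $\Delta_\xi$ is continuous, and the dyadic grid of mesh $2^{-j}$ has $O(2^{5j})$ neighboring pairs. Summing over these grids gives, for $q\ge10$,

$$\Big\|\sup_\xi|\Delta_\xi|\Big\|_q\le C\sqrt{q\theta}\sum_{j\ge0}2^{5j/q-j}\le C_1\sqrt{q\theta}.$$

Take $q=1/(e^2C_1^2\theta)$, with $C_1$ large enough that $q\theta$ is small. If $q\ge10$, Markov's inequality gives $\mathrm{Prob}(\sup|\Delta_\xi|>1)\le e^{-q}$. If $q<10$, the asserted bound is trivial for large $C$.

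When $\sup|\Delta_\xi|\le1$, solutions with $|a(0)|\le2\varepsilon$ have $|\psi|\le6\varepsilon$, so the cutoff is inactive. ∎

### B. Proof of Theorem 1 for nonnegative energy

Fix a positive integer $J$, and let $k=0$ or $k\in[1/J,J]$. For $X=2^n$ put

$$\varepsilon=c_0X^{-\gamma}(\ln X)^{-1/(2p-2)}.$$

Choose $c_0=c_0(J)$ so small that $\theta\ln X\le\min(1,c/2)$, with $c$ from Lemma 2. Cover $[1/J,J]$ by $JX$ intervals of length $1/X$. For large $X$, transparency fails for some such $k$ with probability at most $CJ/X$.

By the Borel–Cantelli lemma, almost surely $[0,X]$ is transparent for all these $k$ and all large $n$. Almost surely also $\sup_{[0,X]}|W|\le\sqrt{X\ln X}$ for large $n$. Fix a realization with these properties for every $J$, and a nonzero solution $\psi$. We may assume $x_*\ge0$.

*The amplitude.* Suppose that $\psi$ has $a(x)=a^*$ with $|a^*|\le\varepsilon$ at some $x\in[X/2,X]$. The continuous map

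$$a(0)\mapsto a^*-[a(x)-a(0)],$$

defined on initial data, sends the ball of radius $2\varepsilon$ into itself. By Brouwer's theorem, some solution starting in this ball has $a(x)=a^*$. By uniqueness it coincides with $\psi$, so $|\psi|\le6\varepsilon$ on $[x_*,X]$. This cannot happen for infinitely many $n$, because $\varepsilon\to0$. Hence, for large $n$,

$$|\psi|+|\psi'|/\kappa>\varepsilon/2\quad\text{on }[X/2,X]. \tag{10}$$

*The wave function.* Let $\sigma\le1/4$ be a small constant, and suppose $|\psi(y)|\le\sigma\varepsilon$ at some $y\in[X/2,X]$. Then $v=|\psi'(y)|\ge\kappa\varepsilon/4$. Put $h=16\sigma\varepsilon/v\le64\sigma/\kappa$.

We claim that $|\psi'(x)-\psi'(y)|\le v/2$ for $y\le x\le\min(y+h,X)$. As long as this holds, both $|\psi|$ and its total variation are at most $25\sigma\varepsilon$. Integration by parts in Eq. (6) then gives

$$|\psi'(x)-\psi'(y)|\le25\omega h\sigma\varepsilon+C(\sigma\varepsilon)^p\sqrt{X\ln X}\le C(\sigma^2+\sigma^p)\kappa\varepsilon,$$

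where we used $\omega\le\kappa^2$ and $\theta\ln X\le1$. For small $\sigma$ this is less than $v/2$, and the claim follows by continuity.

Consequently $|\psi(x)|\ge v(x-y)/2-\sigma\varepsilon$, which exceeds $\sigma\varepsilon$ once $x-y>h/4$. The set $\{x\in[X/2,X]:|\psi|\le\sigma\varepsilon\}$ therefore occupies at most a quarter of $[y,y+h]$.

Cover this set from left to right by such intervals with disjoint interiors. For small $\sigma$ and large $X$ we have $h\le X/2$, so their total length is at most $X$. The set has measure at most $X/4$, which proves Eq. (4). ∎

### C. Negative energy

Let $\omega=-k^2$ and $Z=(\psi,P/k)$. Equation (7) reads $Z'=MZ+F$, where $M$ is symmetric with eigenvalues $\pm k$. Almost surely $|W(x)|\le x$ on $[R,\infty)$ for large $R$. There $|F|\le C_kx^2|Z|^p$ when $|Z|\le1$. Take $R$ also so large that

$$2e^{-kR}\le1,\qquad 2^pC_k\int_R^\infty y^2e^{-(p-1)ky}dy\le\tfrac12 .$$

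Suppose $\delta=e^{kT}|Z(T)|\le1$ at some $T>R$. As long as $e^{ky}|Z(y)|\le2\delta$ on $[x,T]$, variation of constants gives

$$e^{kx}\big|Z(x)-e^{(x-T)M}Z(T)\big|\le C_k\int_x^Ty^2e^{-(p-1)ky}\big(e^{ky}|Z(y)|\big)^pdy\le\frac\delta2. \tag{11}$$

This implies $e^{kx}|Z(x)|\le3\delta/2$, so Eq. (11) holds on all of $[R,T]$.

If the lower limit in Theorem 1 were zero, $\delta$ could be made arbitrarily small. Taking $R\ge x_*$, we would obtain $Z(R)=0$ and hence $\psi\equiv0$. This completes the proof of Theorem 1. ∎

## IV. Fokker–Planck operator and decaying solutions

From now on $\psi=\phi$ is real and $z=(\phi,v)$ with $v=\phi'$. Rescaling $x$ and $\phi$ reduces $\omega$ to $1$, $0$ or $-1$. The adjoint of the Fokker–Planck operator is

$$\mathcal L=v\partial_\phi-\omega\phi\,\partial_v+\tfrac12|\phi|^{2p}\partial_v^2 .$$

For $\omega=\pm1$ we measure the amplitude by $N=(\phi^2+v^2)^{1/2}$. For $\omega=0$ we use $N=|\phi|+|v|^{1/d}$, where $d=1+1/\gamma=(2p+1)/3$.

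Let $\omega\in\{0,1\}$, $0\le\mu<2$ and $s=\mu+1/\gamma$. We first construct a $C^2$ function $V$ on a set $0<N\le r_0$ such that

$$cN^{-s}\le V\le CN^{-s},\qquad\mathcal LV\le-cN^{-\mu}. \tag{12}$$

### A. Lyapunov function at positive energy

Put $\phi=N\sin\vartheta$ and $v=N\cos\vartheta$. The first-order part of $\mathcal L$ is $\partial_\vartheta$, and

$$\mathcal LN^{-s}=N^{-\mu}g(\vartheta),\qquad g=\tfrac s2|\sin\vartheta|^{2p}\big[(s+2)\cos^2\vartheta-1\big].$$

Let $I$ be the angular mean of $|\sin\vartheta|^{2p}$. The mean of $|\sin\vartheta|^{2p}\cos^2\vartheta$ is $I/(2p+2)$, so the mean of $g$ is

$$\bar g=\frac{s(\mu-2)}{4(p+1)}\,I<0.$$

As in the perturbed test function method [12], choose a periodic $\chi$ with $\chi'=\bar g-g$, and set $V=N^{-s}+N^{-\mu}\chi(\vartheta)$. Then

$$\mathcal LV=N^{-\mu}\big[\bar g+O(N^{2p-2})\big],$$

which gives Eq. (12) for small $r_0$.

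### B. Lyapunov function at zero energy

We use the variable $y=\int_0^\phi|t|^{2p}dt$ of Ref. [9]. In it, $\mathcal L=|\phi|^{2p}\mathcal K$, where $\mathcal K=v\partial_y+\frac12\partial_v^2$ is Kolmogorov's operator. Direct differentiation shows that

$$Q_t=t^{-2}\exp\Big(-\frac{6y^2}{t^3}-\frac{6yv}{t^2}-\frac{2v^2}{t}\Big)$$

satisfies $\partial_tQ_t=\mathcal KQ_t$. The quadratic form in the exponent is negative definite.

Put $\alpha=1-s/(2d)$. Since $0<s<d+1<2d$, we have $0<\alpha<1$. For $z\ne0$ the following integrals converge, and integration by parts in $t$ gives

$$V_0=\int_0^\infty t^\alpha Q_t\,dt>0,\qquad\mathcal LV_0=-\alpha|\phi|^{2p}\int_0^\infty t^{\alpha-1}Q_t\,dt.$$

Under the scaling $(\phi,v)\mapsto(\Lambda\phi,\Lambda^dv)$, the function $V_0$ is homogeneous of degree $2d(\alpha-1)=-s$, and $\mathcal L$ raises degrees by $d-1=s-\mu$.

The function $\mathcal LV_0$ is negative except on the axis $\phi=0$. To correct this, take

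$$V_1=-\phi v\,V_0^{\,1+(1+d)/s},$$

which also has degree $-s$. On that axis, $\mathcal LV_1=-v^2V_0^{\,1+(1+d)/s}<0$. By compactness of $\{N=1\}$, the function $V=V_0+\delta V_1$ has $V>0$ and $\mathcal LV<0$ on this set when $\delta>0$ is small. Homogeneity gives Eq. (12) for all $z\ne0$.

### C. Distance needed to change the amplitude

**Lemma 3.** *Let $\omega\in\{0,1\}$ and $0<\mu<2$.*

*(i) For a solution starting at a given point with $N=r\in(0,r_0)$, the distance $\tau$ at which $N$ first reaches $r_0$ satisfies*

$$\mathrm{Prob}(\tau>t)\le C\,(r^{-1/\gamma}/t)^{1+\gamma\mu}.$$

*(ii) There are $b>0$ and $B>2^\gamma$ such that, for each $r>0$, with probability at least $1/2$ all solutions starting with $N\le r$ keep $N<Br$ over the distance $br^{-1/\gamma}$.*

*Proof.* (i) We use a standard argument for subgeometric drift conditions [13]. With $m=1+\gamma\mu=\gamma s$, Eq. (12) gives $\mathcal LV\le-c_1V^{1-1/m}$. The function

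$$G(V,t)=(V^{1/m}+c_1t/m)^m$$

is increasing and concave in $V$, and $\partial_tG=c_1V^{1-1/m}\partial_VG$. The solution never reaches $z=0$, by Lemma 1. Itô's formula therefore shows that $G$, stopped at $\tau$, is a nonnegative supermartingale. Hence $(c_1t/m)^m\,\mathrm{Prob}(\tau>t)\le Cr^{-s}$.

(ii) Apply Lemma 2 with $\varepsilon=r$ and $X=br^{-1/\gamma}$, where $b\le1$. Then $\theta=b$ for $\omega=1$ and $\theta=b^3$ for $\omega=0$. For small $b$, transparency has probability at least $1/2$. The initial data satisfy $|a(0)|\le2r$, so $|a|\le3r$ throughout. Equation (9) gives $N<Br$ with $B$ depending only on $b$ and $p$. ∎

### D. Localization of the wave function on a half-line

A *continuum* is a nonempty compact connected set. We use three standard facts of plane topology (see, e.g., Refs. [14,17]).

- **(T1)** Decreasing intersections and Hausdorff limits of continua are continua.
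- **(T2)** If a continuous real function on a continuum takes the values $t_1<t_2$, its range on some subcontinuum is exactly $[t_1,t_2]$.
- **(T3)** In a closed rectangle, a continuum joining the left and right sides meets every continuum joining the top and bottom.

**Proposition 1.** *There is a constant $B$ such that, for large $R$, the following holds with probability at least $1/2$. There is a continuum $K\ne\{0\}$ of data at $x=R$, containing $0$, whose solutions exist on $[R,\infty)$ and obey $N\le B\rho(x)$.*

This event depends only on the increments of $W$ on $[R,\infty)$. It is measurable: by Lemma 1 and (T1), the paths for which such a continuum reaches $N\ge1/n$ form a closed set.

We integrate a whole curve of solutions inward from a distant point and shorten the curve whenever it grows too large. Selecting points of a connected set at stopping times is an idea from the theory of stochastic flows [15]. The limit of nested continua goes back to Birkhoff [16].

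*Proof for $\omega\ge0$.* Choose $\mu<2$ with $\mu\nu>1$, take $b,B$ from Lemma 3, and put

$$\ell(x)=\rho(x)^{-1/\gamma}=x(\ln x)^{-\nu/\gamma}.$$

Take $R$ so large that, on $[R/2,\infty)$, $\rho$ decreases, $\ell$ increases, $B\rho<r_0$ and $b\ell(x)\le x/2$.

*The procedure.* Fix an integer $T>R$, and let $z_\lambda$ be the solution with $z_\lambda(T)=(\lambda,0)$. Start with $x_0=T$ and $\lambda_0=\rho(T)$. At the beginning of step $j$ we have $x_j>R$ and

$$N(z_\lambda(x_j))\le\rho(x_j)\quad\text{for }0\le\lambda\le\lambda_j,\quad\text{with equality at }\lambda=\lambda_j. \tag{13}$$

Continue these solutions to the left. Let $x_{j+1}$ be the first point at which $\max_{0\le\lambda\le\lambda_j}N(z_\lambda)=B\rho(x_j)$. By Lemma 1, the whole family exists until then.

If there is no such point in $[x_j/2,x_j]$, the procedure *fails*, and we assign the step the length $x_j/2$. Otherwise $\rho(x_{j+1})\le2^\gamma\rho(x_j)<B\rho(x_j)$. Since $z_0\equiv0$, there is a smallest $\lambda_{j+1}\le\lambda_j$ with

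$$N(z_{\lambda_{j+1}}(x_{j+1}))=\rho(x_{j+1}).$$

This restores Eq. (13). The procedure *succeeds*, and stops, when $x_{j+1}\le R$. All retained solutions obey $N\le B\rho(x)$ on the interval covered so far.

*The probability of failure.* The distances $T-x_j$ are stopping times for the noise read from right to left. By the strong Markov property, Lemma 3 applies conditionally at each step. Part (i), applied to the end point $\lambda_j$, bounds the conditional probability of failure by

$$C\,[\ell(x_j)/x_j]^{1+\gamma\mu}. \tag{14}$$

Part (ii) shows that the conditional mean length of the step is at least $b\ell(x_j)/2$.

The steps that begin in $(X,2X]$ do not overlap and lie in $[X/2,2X]$. Their expected number is therefore at most $4X/[b\ell(X)]$. In particular, the procedure ends almost surely. Multiplying this count by the bound (14) and summing over $X=2^iR$ gives

$$\mathrm{Prob}(\text{failure})\le C\sum_{i\ge0}\Big[\frac{\ell(2^iR)}{2^iR}\Big]^{\gamma\mu}=C\sum_{i\ge0}\big[\ln(2^iR)\big]^{-\mu\nu}. \tag{15}$$

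Since $\mu\nu>1$, this is at most $1/2$ for large $R$, uniformly in $T$. Hence, with probability at least $1/2$, the procedure succeeds for infinitely many $T$.

*The limit.* Consider the data at $R$ whose solutions exist on $[R,T]$ and obey $N\le B\rho(x)$ there. They form a compact set, by Lemma 1. Let $K_T$ be its component containing $0$. These continua decrease with $T$.

After a success, $K_T$ contains the retained curve. One of its solutions has $N\ge\rho(R)$ somewhere in $[R/2,R]$. By continuous dependence near the zero solution, that solution has $N\ge r_*$ at $R$, where $r_*>0$ depends on $W$ but not on $T$.

If there are infinitely many successes, every $K_T$ meets $\{N\ge r_*\}$. So does $K=\bigcap_TK_T$, which is a continuum by (T1).

*Proof for $\omega=-1$.* For large $R$, the bound $|W(x)|\le x$ holds on $[R,\infty)$ with probability at least $1/2$. Let $e_-$ be a unit eigenvector of $M$ with eigenvalue $-1$, and take $Z(T)=\lambda e^{-T}e_-$ for $0\le\lambda\le1$. By Eq. (11), these solutions obey $N\le Be^{-x}$ on $[R,T]$ for a fixed $B$. The one with $\lambda=1$ has $|Z(R)|\ge e^{-R}/2$. The same limit argument applies. ∎

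## V. Matching of the two half-lines

Proposition 1 and its reflection give continua $K_+$ at $x=R$ and $K_-$ at $x=-R$. By independence, both exist with probability at least $1/4$. Since $f$ is odd, we may replace each by its union with its negative. We join them by stretching one across the other, in the spirit of the methods for superlinear equations with sign-changing weights [17].

### A. Three kicks

**Lemma 4.** *Let $R>1$, and let $K_\pm\neq\{0\}$ be continua that contain $0$ and are symmetric under $z\mapsto-z$. For a nonempty open set of continuous paths $W$ on $[-R,R]$, some solution has $z(\pm R)\in K_\pm$ and $\phi(0)\ge1/2$.*

*Proof.* First let $W$ be a step function. By Eq. (7), the motion is free between jumps, and a jump of size $A$ acts as the kick $(\phi,v)\mapsto(\phi,v+Af(\phi))$.

Nonzero free solutions have isolated zeros. We can therefore choose $t_-\in(0,1)$ such that the free image of $K_-$ at $x=-t_-$ is not contained in the axis $\phi=0$. Apply a kick of size $A\to\infty$ there. The kicked continuum contains $0$ and a point tending to infinity. Within any fixed disc it lies at distance $o(1)$ from the axis $\phi=0$, because $Af(\phi)$ must be bounded there.

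Free motion up to $x=0$ carries this axis to a line $v=c_-\phi$. The slope is $\cot t_-$, $1/t_-$ or $\coth t_-$, so $c_->0$. Apply (T2) first to $|z|$, use the symmetry to select the half-line $\phi>0$, and then apply (T2) to $\phi$. This gives a subcontinuum $C_-$ of the image on which

$$\phi\text{ has range }[3/4,3/2],\qquad v=c_-\phi+o(1).$$

The reflected argument, with a large kick at some $t_+\in(0,1)$, gives a subcontinuum $C_+$ of the backward image of $K_+$ on which

$$\phi\text{ has range }[1/2,2],\qquad v=c_+\phi+o(1),\qquad c_+<0.$$

Place a third kick of size $c_+-c_-$ at $x=0$, and use the coordinate $w=v(0+)-c_+\phi$. Then $w=o(1)$ on $C_+$, while on the kicked $C_-$

$$w=(c_--c_+)(\phi-\phi^p)+o(1).$$

The leading term is positive at $\phi=3/4$ and negative at $\phi=3/2$. Thus, for a small $\delta>0$ and large outer kicks:

- $C_-$ lies in the strip $2/3<\phi<5/3$, and has points with $w>\delta$ and with $w<-\delta$;
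- $C_+$ lies in the strip $|w|<\delta$, and has points with $\phi<2/3$ and with $\phi>5/3$.

By (T2) and (T3), these conditions force the two continua to meet at a point with $\phi>2/3$.

Now fix this step function, and regard $(\phi,w)$ as fixed coordinates on the plane of values $(\phi,P)$ at $x=0$. The conditions above are strict inequalities on compact sets. By Lemma 1, they persist for a continuous path that approximates the step function boundedly in $L^1$ and has the same end values. They also persist in a uniform neighborhood of that path. ∎

### B. Proof of Theorem 2

Let $E$ be the event that some real solution on the whole line has $\phi(0)\ge1/2$ and $N\le B\rho(|x|)$ for $|x|\ge R$. Imposing in addition a fixed bound on $z$ over $[-R,R]$ gives a closed set of paths, so $E$ is measurable.

Condition on the noise outside $[-R,R]$. With probability at least $1/4$, both continua $K_\pm$ exist. The noise inside is independent, and Wiener measure gives positive mass to every nonempty open set of paths, taken modulo constants. Lemma 4 therefore gives $\mathrm{Prob}(E)>0$.

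White noise is ergodic under integer translations. Almost surely, then, for infinitely many $n$ there is a solution $\phi_n$ with the decay (5) and $\phi_n(n)\ge1/2$. Each of these tends to zero at infinity, so infinitely many of them are distinct. ∎

### C. Moments of the initial value problem

The same tools show why the moments used in Ref. [7] cannot determine a localization length.

**Proposition 2.** *For every $\omega$, every nonzero real initial datum at $0$ and every $x>0$, the solution blows up before $x$ with positive probability.*

*Proof.* Take the zero-energy functions $N$ and $V$ of Sec. IV B with $\mu=0$. Then $V\to0$ as $N\to\infty$. The additional term $\omega\phi\,\partial_vV$ has degree $2-2d<0$, so $\mathcal LV\le-c$ on some set $N\ge N_0$.

Start from a point $z$ in that set. By optional stopping, the mean distance until blow-up or return to $N=N_0$ is at most $V(z)/c$. The probability of return is at most $V(z)/\min_{N=N_0}V$. For large $N(z)$, blow-up within the distance $x/2$ therefore has probability at least $1/2$.

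One large kick brings any nonzero datum to such values of $N$ at $x/2$. By Lemma 1, the noise does the same with positive probability. The Markov property completes the proof. ∎

The initial value problem thus loses probability to infinity, and $\langle\phi^2(x)\rangle$ is not defined as an average over all realizations.

## VI. Conclusion

With white-noise nonlinear randomness, no stationary state of nonnegative energy is exponentially localized. This holds even when the energy and the initial data are tuned to the realization, as Borland's argument requires. The fastest decay is the power law with exponent (3), and infinitely many states on the line attain that exponent.

In the Kerr case, the intensity of these states at positive energy falls off as $|x|^{-1/2}$, up to logarithms, so they are not normalizable. For $1<p<2$ they are normalizable, although their energy lies in the continuous spectrum of the linear problem. The states constructed at negative energy decay exponentially, at the rate $\sqrt{-\omega}$ of the free equation.

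The logarithmic factors in Eqs. (4) and (5) differ, and we have not determined the exact one. Theorem 2 holds almost surely at each fixed energy; whether it holds at all energies simultaneously remains open. The stability of these states in time and the extension to non-Gaussian disorder are also open.
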